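\documentclass[12pt,a4paper]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Alternating matrices and the surface entropy of square ice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Call a matrix with entries $-1$, 0 and 1 \emph{alternating} if, once the zeros
are ignored, no row or column has two equal neighbours. One such matrix is
\begin{equation}\label{exAM}
\left(\begin{array}{rrrr}
 1& 0&-1& 0\\
-1& 1& 0&-1\\
 0&-1& 1& 0\\
 1& 0&-1& 1
\end{array}\right).
\end{equation}
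Those with all row and column sums equal to 1 are the alternating sign
matrices. They are counted by a product formula~\cite{Z}, and Chapman~\cite{C}
explained their 2-enumeration by a bijection with tournaments.

Alternating sign matrices are square-ice configurations with one particular
boundary condition. Dropping the condition on the sums frees the boundary, and
leads back to the original ice problem. By an observation of Lenard
(see~\cite{L}), this amounts to finding the number $\chi_n$ of proper
3-colourings of the grid graph with $n\times n$ vertices. In 1967
Lieb~\cite{L} found that
$$\chi_n=(4/3)^{3n^2/2+o(n^2)};$$
see \cite{DKKMT} for a modern treatment. No closed formula for $\chi_n$ is
known. The next term of its expansion, the surface entropy, appears so far to
have been estimated only numerically~\cite{JS}. Series for it are available
when the number of colours is large~\cite{J}.

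We determine this term exactly. We prove that
\begin{equation}\label{col}
\chi_n=\left(\frac43\right)^{3n^2/2}
\left(\frac{1+\sqrt2}{2}\right)^{2n}e^{O(n^{3/4}\log n)},
\end{equation}
and that the number of $n$-by-$n$ alternating matrices is
\begin{equation}\label{mat}
\left(\frac43\right)^{3n^2/2}
\left(\frac{16(1+\sqrt2)^2}{27}\right)^{n}e^{O(n^{3/4}\log n)}.
\end{equation}
Both follow from Theorem~\ref{main}. There the square is replaced by any
lattice polygon with sides parallel to the axes, and each nonzero entry has a
weight $c$ with $1\le c\le\sqrt2$. The ends of this range correspond to the
ordinary enumeration and to the 2-enumeration.

The proof has two parts. The first computes the boundary term for an
infinitely long cylinder from the sum of the entries of a Bethe vector.
Formulas for such sums come from the physics of spin chains \cite{BNWC,P,JP},
and Pozsgay and R\'akos~\cite{PR} used them to calculate the boundary free
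energy of the XXZ chain. Owczarek and Baxter~\cite{OB} had earlier used the
Bethe ansatz to calculate a surface term for a different, diagonal, boundary of
the six-vertex model. The second part passes from the infinite cylinder to
finite regions. The difficulty is that an arbitrary change of boundary
condition can cost a factor $e^{O(n)}$, which is the size of the term we seek.
We overcome it with an inequality for height functions.

\section{Height functions}

A \emph{polygon} is a finite union $P$ of unit lattice squares, called
\emph{cells}, whose boundary is a simple closed curve. Write $|P|$ for its
area, $|\partial P|$ for its perimeter and $nP$ for its dilation by~$n$.
A \emph{height function} assigns integers to the corners of the cells so that
the two ends of each side of a cell differ by $\pm1$. We count height functions
up to an additive constant. A cell is a \emph{saddle} if each of its diagonals
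joins equal heights. The \emph{weight} of a height function with $r$ saddles
is~$c^r$, and $Z(P)$ denotes the total weight of the height functions on~$P$.

Reducing heights modulo 3 gives a proper 3-colouring of the corners, and every
such colouring lifts because $P$ is simply connected. So when $c=1$ the number
of colourings is $3Z(P)$. If instead we write $\frac12(q+r-p-s)$ in each cell
with heights $\begin{smallmatrix}p&q\\r&s\end{smallmatrix}$ we get an
alternating array whose nonzero entries mark the saddles. Thus (\ref{exAM})
comes from
$$\begin{array}{rrrrr}
0&1&2&1&0\\
1&0&1&2&1\\
0&1&0&1&2\\
-1&0&1&0&1\\
0&-1&0&1&0
\end{array}.$$

Throughout, $1\le c\le\sqrt2$. Put $w=c^2-2=-2\cos\zeta$, where
$\pi/3\le\zeta\le\pi/2$, and put $\mu=\pi-\zeta$. Define
$$z(\al)=\frac{e^{\al+i\zeta}+1}{e^\al+e^{i\zeta}},\qquad
\rho(\al)=\frac1{4\mu\cosh(\pi\al/2\mu)},$$
$$L(z)=1+\frac{c^2z}{1-z},\qquad g(z)=\frac{c^2|1+z|}{|1-z|\,|2+wz|},$$
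and
$$f=\int_{-\infty}^\infty\rho(\al)\log|L(z(\al))|\,d\al,\qquad
\sigma=\int_{-\infty}^\infty\rho(\al)\log g(z(\al))\,d\al.$$
Our main result is as follows.

\begin{thm}\label{main}
For every polygon $P$,
$$\log Z(nP)=f|P|n^2+\tfrac12\sigma|\partial P|n+O(n^{3/4}\log n).$$
When $c=1$ we have $e^f=(4/3)^{3/2}$ and $e^{\sigma-f}=(1+\sqrt2)/2$.
\end{thm}

Implied constants may depend on $c$ and~$P$. The expansion is proved in
Section~4 and the constants are evaluated in Section~5.

A \emph{row} of width $N$ is an integer sequence $a=(a_0,\ldots,a_N)$ with
steps~$\pm1$. Its \emph{shape} is the set of $i\in\{0,\ldots,N-1\}$ with
$a_{i+1}>a_i$, and it is \emph{closed} if $a_N=a_0$. Let $S_N(x,y)$ be the total
weight of the height functions on an $N$-by-1 rectangle whose two rows have
shapes $x$ and~$y$. Let $T_{N,n}$ be the principal submatrix of $S_N$ indexed by
the shapes of size~$n$. This is the usual periodic transfer matrix of the
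six-vertex model with weights $1,1,c$. For even $N$ put $T_N=T_{N,N/2}$, which
belongs to the closed rows. All these matrices are symmetric, nonnegative and
irreducible, with positive diagonal. Denote their largest eigenvalues by $s_N$,
$\la_{N,n}$ and~$\la_N$. Negating heights shows that $\la_{N,n}=\la_{N,N-n}$.
We write $\one$ for a vector of~1s.

Divide the corners into even and odd ones as on a chessboard. We lose nothing
by requiring heights to be even at even points and odd at odd points, and we do
so from now on. Let $e$ be the function which is 0 at even points and 1 at odd
points. Given a finite set of points, consider all integer functions $h$ on it
obeying the parity rule. A nonnegative function $u(h)$ is \emph{regular} if
$$u(h+2)=u(h)=u(-h)\qquad\mbox{and}\qquad
u(h)u(h')\le u(h\vee h')\,u(h\wedge h'),$$
where $\vee$ and $\wedge$ denote the pointwise maximum and minimum.

Products and limits of regular functions are regular. So is the result of
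summing a regular function over the heights at some of the points, when the
sums are finite. This is the four functions theorem~\cite{AD}: if nonnegative
functions on a finite distributive lattice satisfy
$u_1(h)u_2(h')\le u_3(h\vee h')u_4(h\wedge h')$, then
$\sum u_1\sum u_2\le\sum u_3\sum u_4$. The next two lemmas are versions of
familiar facts about random surfaces \cite{BHM,S}.

\begin{lem}\label{reg}
The weight, extended by $0$ to functions which are not height functions, is
regular. So are the positive eigenvectors of $S_N$ and $T_N$, viewed as
functions of a row and extended by~$0$.
\end{lem}
\begin{pf}
Height functions are closed under $\vee$ and~$\wedge$. In a cell
$\begin{smallmatrix}p&q\\r&s\end{smallmatrix}$ at least one diagonal joins equal
heights, so the cell has weight $c^{1-|p-s|/2-|q-r|/2}$. The first assertion
follows since $c\ge1$ and
$$|p\vee p'-s\vee s'|+|p\wedge p'-s\wedge s'|\le|p-s|+|p'-s'|.$$
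The indicator of the condition $a_N=a_0$ is also regular. Hence $S_N^k\one$ and
$T_N^k\one$ are regular, and after normalization they converge to the
eigenvectors.
\end{pf}

\begin{lem}\label{mode}
If $u$ is regular then $u(h)\le u(e)$ for all~$h$.
\end{lem}
\begin{pf}
For each integer $t$,
$$u(h)^2=u(h)u(2t-h)\le u(t+|h-t|)\,u(t-|h-t|)=u(t+|h-t|)^2.$$
If $\max h-\min h\ge2$, then replacing $h$ by $t+|h-t|$ with $t=\min h+1$ reduces
this difference. We end with a function of the form $\pm e+2j$.
\end{pf}

\section{The Bethe vector}

In this section $4\mid N$ and $n=N/2-d$, where $d$ is even and
$0\le d\le\sqrt N$. Our aim is the following estimate.

\begin{prop}\label{cyl}
We have $\log\la_{N,n}=fN+O(\log N)$. If $\psi$ is the positive unit eigenvector
of~$T_N$, then $\log\ip{\one}{\psi}^2=\sigma N+O(\log^2N)$.
\end{prop}

Put
$$t(z,z')=\frac{1+wz+zz'}{z'-z},$$
and note that $t(1/z,1/z')=t(z',z)$. For $x=\{x_1<\cdots<x_n\}$ let
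$$R_x(z_1,\ldots,z_n)=\sum_{\pi}\prod_{i<j}t(z_{\pi(i)},z_{\pi(j)})
\prod_iz_{\pi(i)}^{x_i},$$
summed over all permutations. This is a modified Robbins polynomial
\cite{FS,FH}. Its value at $(1,\ldots,1)$ is the $c^2$-enumeration of monotone
triangles with bottom row~$x$, so for $c^2=2$ it counts the oriented triangles
of~\cite{C}.

For $z_j=e^{ik_j}$ define $\be_j$ locally by
\begin{equation}\label{beta}
e^{i\be_j}=z_j^N\prod_{l\ne j}\frac{t(z_l,z_j)}{t(z_j,z_l)}.
\end{equation}
A \emph{Bethe point} is a sequence of distinct nonzero $k_j\in(-\zeta,\zeta)$ at
which every $e^{i\be_j}$ is~1. Its Gaudin matrix is
$G=(\partial\be_j/\partial k_l)$. We quote three results.
\begin{description}
\item{(i)} At a Bethe point the vector $R=(R_x)$, indexed by the shapes of
size~$n$, satisfies $T_{N,n}R=\Lambda R$ with
$\Lambda=2\,\mathrm{Re}\prod_jL(z_j)$. See \cite{L} and
\cite[Theorem~2.2]{DGHMT}.
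\item{(ii)} At a Bethe point,
$\sum_x|R_x|^2=\det G\,\prod_{j<l}|t(z_j,z_l)|^2$. This is the Gaudin--Korepin
norm formula \cite{GMW,K}.
\item{(iii)} In any number of variables, the series
$H=\sum_{0\le x_1<\cdots<x_n}R_x$ is a polynomial divided by
$\prod_j(1-z_j)\prod_{j<l}(1-z_jz_l)$. This follows from the Littlewood-type
identity of Fischer and H\"ongesberg \cite[Theorems 1.1 and~1.3]{FH}.
\end{description}

For $0\le\gamma<\pi$ let $\theta_\gamma$ be the continuous odd function with
$e^{i\theta_\gamma(\al)}=(e^{\al+i\gamma}+1)/(e^\al+e^{i\gamma})$. Then
$\theta_\gamma(\infty)=\gamma$ and
\begin{equation}\label{four}
\theta_\gamma'(\al)=\frac{\sin\gamma}{\cosh\al+\cos\gamma},\qquad
\int_{-\infty}^\infty\theta_\gamma'(\al)e^{is\al}d\al
=2\pi\frac{\sinh\gamma s}{\sinh\pi s}.
\end{equation}
Put $k=\theta_\zeta$, so that $z(\al)=e^{ik(\al)}$, and put
$\vt=\theta_{\pi-2\zeta}$. If $z=z(\al)$, $z'=z(\al')$ and $q=e^{i\zeta}$, then
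$$1+wz+zz'=\frac{(q^2-1)(e^{\al'}-q^2e^\al)}{q(e^\al+q)(e^{\al'}+q)}\ne0,$$
and so $t(z',z)/t(z,z')=-e^{i\vt(\al-\al')}$. With $k_j=k(\al_j)$ we may therefore
take
$$\be_j=2\pi(\xi(\al_j)-I_j),\qquad I_j=j-\frac{n+1}2,\qquad
2\pi\xi(\al)=Nk(\al)+\sum_l\vt(\al-\al_l).$$
The convexity and continuity arguments in the next lemma go back to Yang and
Yang \cite{YY1,YY2}.

\begin{lem}\label{roots}
The equations $\be_j=0$ have a unique real solution. It satisfies
$\al_1<\cdots<\al_n$ and $\al_{n+1-j}=-\al_j$. The corresponding $R$ is a nonzero
multiple of the positive eigenvector of $T_{N,n}$, and
$\la_{N,n}=2\prod_j|L(z_j)|$.
\end{lem}
\begin{pf}
The $\be_j$ are the partial derivatives of a function $Y(\al_1,\ldots,\al_n)$.
Its Hessian $\tilde G=(\partial\be_j/\partial\al_l)$ has the positive definite
quadratic form
\begin{equation}\label{hess}
N\sum_jk'(\al_j)v_j^2+\sum_{j<l}\vt'(\al_j-\al_l)(v_j-v_l)^2.
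\end{equation}
Up to a bounded function, $Y$ equals
$$N\zeta\sum_j|\al_j|+(\pi-2\zeta)\sum_{j<l}|\al_l-\al_j|
-\pi\sum_{j<l}(\al_l-\al_j),$$
which is at least $\zeta(N-2n+2)\sum|\al_j|$. So $Y$ has exactly one critical
point, and this depends continuously on $\zeta$ by the implicit function
theorem. It is symmetric by uniqueness, and increasing because $\xi$ is. As $n$
is even, it is a Bethe point. By (ii), $R\ne0$.

The largest eigenvalue is simple, so by (i) the vector $R$ is either parallel or
orthogonal to the positive eigenvector. By continuity the same alternative holds
for all $\zeta\in[\pi/3,\pi/2]$. At $\zeta=\pi/2$ we have $w=0$ and
$k_j=2\pi I_j/N$. There $R_x$ is a constant multiple of $\det(z_j^{x_i})$, and so
of the positive number $\prod_{i<j}\sin(\pi(x_j-x_i)/N)$. Hence the first
alternative holds. The formula for $\la_{N,n}$ follows from (i), since the $z_j$
come in conjugate pairs.
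\end{pf}

We next compare sums over the $\al_j$ with integrals. For estimates of the same
kind see~\cite{DKKMT}.

\begin{lem}\label{sums}
Let $u(\al)$ be $\log|L(z(\al))|$ or $\log g(z(\al))$. Then
$$\sum_ju(\al_j)=N\int u\rho+O(\log N).$$
If $d=0$ then also $\al_n=O(\log N)$.
\end{lem}
\begin{pf}
Put $\kappa=\vt'/2\pi$. It is even and nonnegative, with $\int\kappa\le\frac13$.
The Fourier transform of $\rho$ is $1/(2\cosh\mu s)$, so (\ref{four}) gives
$\rho=k'/2\pi+\kappa*\rho$. Define
$$\Xi(\al)=N\int_0^\al\rho,\qquad F(\al)=\#\{j:\al_j\le\al\}-\frac n2,$$
and put $E=F-\xi$ and $\Delta=F-\Xi$. Then $\Xi=Nk/2\pi+\kappa*\Xi$, and integration
by parts gives $\xi=Nk/2\pi+\kappa*F$. Hence
$$\xi-\Xi=\kappa*\Delta,\qquad\Delta=E+\kappa*\Delta=\sum_{r\ge0}\kappa^{*r}*E.$$

Since $\xi(\al_j)=I_j$, we have $|E|\le\frac12$ wherever $|\xi|\le n/2$. Elsewhere
$|E|\le d/2$, because $\xi(\infty)=n/2+d\zeta/\pi$. It follows that
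$|\Delta|\le\frac34(d+1)$ and $|\xi-\Xi|\le\frac14(d+1)$. Now $\Xi(\infty)=N/4$.
So if $d=0$ then $N\int_{\al_n}^\infty\rho\ge\frac14$, and $\al_n=O(\log N)$.
For any~$d$, the integral of $\rho$ over the set where $|\xi|>n/2$ is at most
$2(d+1)/N$. As $2\pi\rho=\sum_r\kappa^{*r}*k'$, we obtain
\begin{equation}\label{disc}
\int k'|\Delta|\le2\pi\int\rho|E|=O(1+d^2/N)=O(1).
\end{equation}
For $|\al|\le1$ and large $N$ we have $|\xi(\al)|\le n/2$ and
$\kappa(\al-\al')=O(k'(\al'))$. So $\Delta=E+\kappa*\Delta=O(1)$ on $[-1,1]$.

The function $u$ is even, and $u+\log|k|$ is a smooth function of
$k\in[-\zeta,\zeta]$. Also $u(\pm\infty)=0$, since $|L|=g=1$ at $e^{i\zeta}$.
As $\xi'=O(N)$, $\xi(0)=0$ and $|I_j|\ge\frac12$, every $|\al_j|$ is at least
$\delta/N$ for some constant $\delta>0$. Let
$\tilde u(\al)=u(\max(|\al|,\delta/N))$. Then $N\int|u-\tilde u|\rho=O(1)$ and
$$\sum_ju(\al_j)-N\int\tilde u\rho=-\int\tilde u'\Delta.$$
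The range $|\al|\le1$ contributes $O(\log N)$ to the last integral. Outside it
$\tilde u'=O(k')$, and (\ref{disc}) applies.
\end{pf}

Now let $n=2m$, and relabel the roots by $\pm1,\ldots,\pm m$ so that
$k_{-j}=-k_j$. Then $G_{-j,-l}=G_{jl}$, and so $\det G=\det G^+\det G^-$ where
$G^\pm=(G_{jl}\pm G_{j,-l})_{j,l=1}^m$. The next proposition is a case of
Pozsgay's overlap formula~\cite{P}. We prove it by the method of residues used
by Jiang and Pozsgay~\cite{JP}, with (iii) ruling out unwanted poles.

\begin{prop}\label{over}
The positive unit eigenvector $\psi$ of $T_{N,n}$ satisfies
$$\ip{\one}{\psi}^2=\frac{\det G^+}{\det G^-}\prod_{j=1}^mg(z_j)^2.$$
\end{prop}
\begin{pf}
We begin with two identities of rational functions. Fix variables
$y_1,\ldots,y_n$. Define upper unitriangular matrices $C_p$ and $C_p^-$, indexed by
$0,\ldots,n$, as follows. Their $(i,j)$ entries are the rational functions
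obtained by summing $y_{i+1}^{x_{i+1}}\cdots y_j^{x_j}$ over
$p\le x_{i+1}<\cdots<x_j$ and over $x_{i+1}<\cdots<x_j<p$ respectively. Let $U_p$
be the unitriangular bidiagonal matrix with superdiagonal $y_1^p,\ldots,y_n^p$.
Then $C_p=U_pC_{p+1}$ and $C^-_{p+1}=C_p^-U_p$, so $C_p^-C_p$ is independent
of~$p$. But its $(i,j)$ entry is proportional to $(y_{i+1}\cdots y_j)^p$.
Hence $C_p^-C_p$ is the identity, and $U_0\cdots U_{N-1}=C_0C_N^-$.

Take the $(0,n)$ entries of these two equations, multiply by
$\prod_{i<j}t(y_i,y_j)$ and symmetrize. The results are
\begin{eqnarray}
0&=&\sum_It(I,I')H^-(I)H(I'),\label{zero}\\
\sum_xR_x&=&\sum_Iz_I^N\,t(I',I)H^-(I)H(I').\label{box}
\end{eqnarray}
Here $I$ runs over sets of indices, $I'$ is its complement,
$z_I=\prod_{j\in I}z_j$ and $t(I,I')=\prod_{j\in I,\,l\in I'}t(z_j,z_l)$. Also
$H(I)$ is the function in (iii) of the variables $z_j$ with $j\in I$, and $H^-(I)$
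is $z_I^{-1}$ times the same function of the $1/z_j$.

We need the residue of $H$ along $z_jz_{-j}=1$. The $(0,n)$ entry of $C_0$ is
$$\frac1{1-y_1\cdots y_n}\prod_{r=2}^n\frac{y_r\cdots y_n}{1-y_r\cdots y_n},$$
so only the orderings which put $z_j$ and $z_{-j}$ last contribute. Write $\pm j$
for $\{j,-j\}$. For $I$ disjoint from $\pm j$ we find, as $z_jz_{-j}\to1$, that
\begin{equation}\label{res}
\begin{array}{rcl}
(1-z_jz_{-j})\,H(I\cup\pm j)&\to&r_j\,t(I,\pm j)H(I),\\[3pt]
(1-z_j^{-1}z_{-j}^{-1})\,H^-(I\cup\pm j)&\to&r_j\,t(\pm j,I)H^-(I).
\end{array}
\end{equation}
The second line follows from the first by inverting the variables, and
$$r_j=\frac{t(z_j,z_{-j})z_{-j}}{1-z_{-j}}+\frac{t(z_{-j},z_j)z_j}{1-z_j}
=\frac{c^2}{(1-z_j)(1-z_{-j})}.$$

Now perturb the Bethe point by putting $z_{\pm j}=e^{i(\pm k_j+\ep_j)}$ for
$1\le j\le m$. Regard the $\be_{\pm j}$ for the moment as independent variables,
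and put $B_j=\frac12(\be_j+\be_{-j})$. For $J\subseteq\{1,\ldots,m\}$ define
$$W_J=\prod_{j\in J}\ep_j\sum_{I\subseteq\pm J}
\Bigl(\prod_{l\in I}e^{i\be_l}\Bigr)t(I,I')H^-(I)H(I'),$$
with complements taken in $\pm J$. By (iii), $W_J$ is analytic near
$\ep=\be=0$. By (\ref{zero}) it vanishes when $\be=0$, unless $J$ is empty. Let
$j\in J$ and $V=J\setminus\{j\}$. At $\ep_j=0$, (\ref{res}) gives
$$W_J=\frac{ir_j}2\left(t(\pm V,\pm j)-e^{2iB_j}t(\pm j,\pm V)\right)W_V.$$
At $\ep=0$ the numbers $t(\pm j,\pm l)$ and $t(\pm l,\pm j)$ have a common value
$\tau_{jl}$. By (\ref{beta}), at $\ep_j=0$ we have
$t(\pm l,\pm j)/t(\pm j,\pm l)=1+2iG^+_{jl}\ep_l+O(\ep_l^2)$. Therefore
\begin{equation}\label{rec}
W_J\big|_{\ep_j=0}=r_j\prod_{l\in V}\tau_{jl}\,
\Bigl(B_j-\sum_{l\in V}G^+_{jl}\ep_l+\cdots\Bigr)W_V,
\end{equation}
where the omitted terms have degree at least 2 in $(\ep,\be)$.

Let $D_J$ be the determinant of the matrix indexed by $J$ whose off-diagonal
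entries are $G^+_{jl}\ep_l$ and whose row sums are the~$B_j$. Let $\omega_J$ be the
product of the $r_j$ for $j\in J$ and of the $\tau_{jl}$ for $j<l$ in~$J$. We claim
that $W_J-\omega_JD_J$ has no terms of degree at most~$|J|$. This is clear for
empty~$J$. At $\ep_j=0$, expansion along column $j$ gives
$D_J=(B_j-\sum_{l\in V}G^+_{jl}\ep_l)D_V$. So by (\ref{rec}) and induction, the
sum of the terms in question is divisible by every $\ep_j$ with $j\in J$. It is
thus a constant multiple of $\prod_{j\in J}\ep_j$. The constant is 0, because
$W_J$ and $D_J$ both vanish when $\be=0$. This proves the claim.

Finally take $J=\{1,\ldots,m\}$ and give the $\be_{\pm j}$ the values (\ref{beta}),
so that $B_j=\sum_lG^+_{jl}\ep_l$ to first order. By (\ref{box}),
$W_J=\prod\ep_j\cdot\sum_xR_x$, while the part of $D_J$ of degree $m$ is
$\prod\ep_j\cdot\det G^+$. Hence $\sum_xR_x=\omega_J\det G^+$ at the Bethe point.
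Divide its squared modulus by the norm in~(ii). The $\tau_{jl}$ cancel, and
$r_j/|t(z_j,z_{-j})|=g(z_j)$.
\end{pf}

\noindent\textbf{Proof of Proposition~\ref{cyl}\ }
The first assertion follows from Lemmas \ref{roots} and~\ref{sums}. For the
second, by Lemma~\ref{sums} and Proposition~\ref{over}, it is enough to show that
$\log(\det G^+/\det G^-)=O(\log^2N)$ when $d=0$. We may assume $\zeta<\pi/2$, as
otherwise $G^+=G^-$. Since $k'$ is even, we may replace $G$ by~$\tilde G$.

Write $\tilde G=\Omega-\Theta$, where $\Theta_{jl}=\vt'(\al_j-\al_l)$ and $\Omega$ is
diagonal with $\Omega_{jj}=Nk'(\al_j)+\sum_l\Theta_{jl}=O(N)$. By (\ref{four}),
$\Theta$ is positive semidefinite. Since all $\al_j=O(\log N)$, (\ref{hess}) shows
that $\tilde G\ge N^{-C}\Omega$ for some constant~$C$. So the eigenvalues of
$Q=\Omega^{-1/2}\Theta\Omega^{-1/2}$ lie in $[0,1-N^{-C}]$.

If an interval of length 1 contains $r$ roots, then each of them has
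$\Omega_{jj}\ge r\vt'(1)$. Together they contribute at most $\vt'(0)/\vt'(1)$ to the
trace of~$Q$. This trace is therefore $O(\log N)$, and
$-\log\det(1-Q)=O(\log^2N)$. The required ratio is the quotient of the determinants
of $1-Q$ on even and on odd vectors, and both of these lie between $\det(1-Q)$
and~1.\hfill$\Box$

\section{The surface term}

In this section $M$ and $N$ are large and \emph{comparable}, meaning that $M/N$
stays between two positive constants. Put $\eta=N^{3/4}\log N$, and write
$p\approx q$ for $p=qe^{O(\eta)}$.

Let $X$ be $S_N$ or $T_{N,n}$, with largest eigenvalue~$\la$. Consider height
functions on a rectangle of width $N$ and height $M$ in which the shape of every
row is an index of~$X$. Let $K(a,b)$ be the total weight of those with bottom
row $a$ and top row~$b$. Write $\sum'$ for a sum over rows, or pairs of rows, up
to a common additive constant. Then
$$\ip{A}{X^MB}={\sum_{a,b}}'A(a)K(a,b)B(b).$$
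If $M$ is even, then
\begin{equation}\label{trace}
{\sum_a}'K(a,a)\ge\frac{\mathrm{tr}\,X^M}{M+1}\ge\frac{\la^M}{M+1}.
\end{equation}
Indeed, reflection in the middle row shows that the left side is the sum of the
squares of the values of $K$ for height $M/2$. Each entry of $X^{M/2}$ is a sum of at
most $M+1$ of these values, and the Cauchy--Schwarz inequality applies.

From now on $X$ is $S_N$, or $N$ is even and $X$ is~$T_N$. In the second case all
rows are understood to be closed. Put $\ell=\lceil N^{1/4}\rceil$, and call a row
$a$ \emph{level} if $e-2\ell\le a\le e+2\ell$. We show that sums may be restricted
to level rows, and that on level rows $K$ is close to having rank one.

\begin{lem}\label{level}
Let $u(a,b)$ be a regular function of the bottom and top rows which vanishes
wherever $K$ does. Then $\sum'_{a,b}u(a,b)\approx\sum_{a,b\ \mathrm{level}}u(a,b)$,
uniformly in~$u$.
\end{lem}
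\begin{pf}
A pair of rows has at most $2\ell+1$ level translates, which gives one
inequality. For the other, mark the first even point of each of the two rows and
every $2\ell$-th point after it. Summing $u$ over the unmarked heights gives a
regular function of the $O(N/\ell)$ marked heights. Up to translation its support
has $N^{O(N/\ell)}=e^{O(\eta)}$ elements. By Lemma~\ref{mode} it is largest when all
the marked heights are~0, and then both rows are level.
\end{pf}

\begin{lem}\label{rank}
For level rows, $K(a,b)K(a',b')\approx K(a,b')K(a',b)$.
\end{lem}
\begin{pf}
Put $\phi(d)=\log K(e,e+2d)$. This is finite for $|d|\le\sqrt M$. Regularity of~$K$,
applied to $(e,e+2d+2)$ and $(e+2,e+2d)$, shows that $\phi$ is concave. Let $D$ be the
largest even integer not exceeding $\sqrt{M-3}$. We claim that
\begin{equation}\label{phi}
\phi(0)\le fMN+O(N\log N),\qquad\phi(\pm D)\ge fMN-O(N\log N).
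\end{equation}
Adding a row $e+2d$ at the top shows that $\phi(d)$ does not decrease with~$M$. So for
(\ref{phi}) we may round $M$ up or down to a multiple of~4, keeping $D$ fixed.

The columns of a height function counted by $K(e,e)$ are then closed. Reading it
by columns gives $K(e,e)\le\ip{\one}{T_M^N\one}\le2^M\la_M^N$, and the first
inequality follows from Proposition~\ref{cyl}.

For the second it suffices to take $N$ even and $X=T_N$. Indeed, allowing rows which
are not closed increases~$K$, and deleting a last column costs a factor $e^{O(M)}$.
The sum $\sum'_aK(a,a\pm2D)$ counts height functions in which every column rises by
$\pm2D$ and the first and last columns agree. By (\ref{trace}), applied to the
columns, it is at least $\la_{M,M/2-D}^N/(N+1)$. Now $K(a,a\pm2D)$ is a regular
function of~$a$: its invariance under $a\mapsto-a$ follows by negating the heights
and turning the rectangle upside down. By Lemma~\ref{mode}, the largest of the at
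most $2^N$ terms of the sum is $K(e,e\pm2D)$. Proposition~\ref{cyl} now gives
(\ref{phi}).

By concavity,
$$2\phi(0)-\phi(2\ell)-\phi(-2\ell)
\le\frac{2\ell}D\bigl(2\phi(0)-\phi(D)-\phi(-D)\bigr)=O(\eta).$$
Heights in level rows differ by less than~$M$, so $K(a,b)>0$ for level $a$ and~$b$.
For such rows put
$$\Gamma(a,b)=\log\frac{K(a,b)\,K(e-2\ell,e-2\ell)}{K(a,e-2\ell)\,K(e-2\ell,b)}.$$
By regularity, $\Gamma$ is weakly increasing in $a$ and in~$b$. Hence
$$0\le\Gamma(a,b)\le\Gamma(e+2\ell,e+2\ell)=2\phi(0)-\phi(2\ell)-\phi(-2\ell)=O(\eta).$$
So, up to a factor $e^{O(\eta)}$, $K(a,b)$ is a function of $a$ times a function of~$b$.
\end{pf}

\begin{prop}\label{glue}
Let $\psi$ be the positive unit eigenvector of~$X$. Uniformly over regular vectors
$A$ and~$B$,
$$\ip{A}{X^MB}\approx\la^M\ip{A}{\psi}\ip{\psi}{B}.$$
If $M$ is even then also $\sum'_aK(a,a)\approx\la^M$.
\end{prop}
\begin{pf}
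Let $[A,B]$ be the sum of $A(a)K(a,b)B(b)$ over level rows. Lemma~\ref{level} gives
$[A,B]\approx\ip{A}{X^MB}$, and by Lemma~\ref{reg} this remains true with $\psi$ in
place of $A$ or~$B$. Lemma~\ref{rank} gives
$[A,B][\psi,\psi]\approx[A,\psi][\psi,B]$, which is the first assertion.

For the second, apply Lemma~\ref{level} to the product of $K$ and the indicator of
$a=b$. Using Lemma~\ref{rank} again, with sums over level rows, we get
\begin{eqnarray*}
\la^M{\sum_a}'K(a,a)&\approx&\sum_{a,a',b'}K(a,a)\,\psi(a')K(a',b')\psi(b')\\
&\approx&\sum_{a,a',b'}\psi(a')K(a',a)K(a,b')\psi(b')\ \le\ (2\ell+1)\la^{2M}.
\end{eqnarray*}
The lower bound is (\ref{trace}).
\end{pf}

We can now find the growth rate of a strip with free sides.

\begin{prop}\label{strip}
We have $\log s_M=fM+\sigma+O(M^{-1/4}\log M)$.
\end{prop}
\begin{pf}
Let $N$ be a multiple of 4 comparable with~$M$. Consider the total weight of the
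height functions on the $N$-by-$M$ rectangle with every row closed. Read by rows it
is $\ip{\one}{T_N^M\one}$, which is $\approx\la_N^Me^{\sigma N}$ by Propositions
\ref{cyl} and~\ref{glue}. Read by columns it is the sum $\sum'_aK(a,a)$ for $S_M$ and
height~$N$, which is $\approx s_M^N$. Put
$$u_N=\frac{\log\la_N}N-f,\qquad v_M=\frac{\log s_M-\sigma}M-f.$$
We have shown that $v_M=u_N+O(N^{-5/4}\log N)$. Using this for both $N$ and $2N$, with
the same~$M$, gives $u_N=u_{2N}+O(N^{-5/4}\log N)$. By Proposition~\ref{cyl},
$u_N\to0$. Summing over $N,2N,4N,\ldots$ we obtain $u_N=O(N^{-5/4}\log N)$, and so the
same bound holds for~$v_M$.
\end{pf}

We now prove the expansion in Theorem~\ref{main}. Let $m=\lceil n/2\rceil$. We pass
from $mP$ to $nP$ by stretching, first vertically and then horizontally.

The horizontal lattice lines cut $P$ into maximal rectangles of height~1, which we
call \emph{bars}. Their vertical sides make up the vertical part of~$\partial P$.
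As $P$ is a disc, the bars are joined along their horizontal sides in the pattern
of a tree. A bar of width $b$ becomes a $bm$-by-$m$ rectangle in~$mP$. We increase the
heights of these rectangles from $m$ to $n$ one at a time, keeping the joins. The
intermediate complexes need not lie in the plane, but they are bipartite and
$Z$ is defined for them as before.

Each rectangle separates the rest of the complex into a part attached to its bottom
row and a part attached to its top row. Summing over the heights in these parts gives
$Z=\ip{A}{S_{bm}^mB}$, where $A$ and $B$ are regular by Lemma~\ref{reg}. After the
increase, $Z=\ip{A}{S_{bm}^nB}$ with the same $A$ and~$B$. By Propositions \ref{glue}
and~\ref{strip}, the change in $\log Z$ is
$$(n-m)(fbm+\sigma)+O(n^{3/4}\log n).$$
The widths of the bars sum to~$|P|$, and their number is half the length of the
vertical part of~$\partial P$. The horizontal stretch is treated in the same way,
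with $bn$ in place of~$bm$. Altogether
$$\log\frac{Z(nP)}{Z(mP)}
=f|P|(n^2-m^2)+\tfrac12\sigma|\partial P|(n-m)+O(n^{3/4}\log n).$$
Halve $n$ repeatedly until it is bounded, and add these equations. The errors sum to
$O(n^{3/4}\log n)$, and the expansion follows.

\section{An example}

We now take $c=1$, so that $w=-1$ and $\zeta=\pi/3$. For $z=z(\al)$ we have
$$|1-z|^2=\frac{4\sinh^2(\al/2)}{2\cosh\al+1},\quad
|1+z|^2=\frac{12\cosh^2(\al/2)}{2\cosh\al+1},\quad
|2-z|^2=\frac{6\cosh\al-3}{2\cosh\al+1}.$$
The triple angle formulas then give
$$|L|^2=\frac{2\sinh(3\al/2)}{(2\sinh(\al/2))^3},\qquad
\frac{|L|^2}{g^2}=\frac{2\cosh(3\al/2)}{(2\cosh(\al/2))^3}.$$
We integrate the logarithm of each factor against $2\rho(\al)\,d\al$. Put
$y=e^{3\al/4}$ for the numerators and $y=e^{\al/4}$ for the denominators. The factors
become $|y^2\mp y^{-2}|$. These are even in~$y$, so we may integrate over the whole
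real line, against the densities
$$\frac1{\pi(1+y^2)}=\Pi_i\qquad\mbox{and}\qquad
\frac{3y^2}{\pi(1+y^6)}=\Pi_{e^{i\pi/6}}+\Pi_{e^{5i\pi/6}}-\Pi_i$$
respectively. Here $\Pi_a(y)=\mathrm{Im}\,a/(\pi|y-a|^2)$ is the Poisson kernel.
For real $y$,
$$|y^2-y^{-2}|=\left|\frac{(y^2-1)(y+i)^2}{y^2}\right|,\qquad
y^2+y^{-2}=|y-y^{-1}+i\sqrt2|^2.$$
The functions on the right have no zeros or poles in the upper half-plane, so
integrating their logarithms against $\Pi_a$ amounts to evaluating at~$a$. At $i$
they take the values 8 and $2(1+\sqrt2)^2$. At $e^{i\pi/6}$ and at $e^{5i\pi/6}$ they
take the values 3 and $(1+\sqrt2)^2$. Hence
\begin{eqnarray*}
4f&=&\log8-3\log\frac98\ =\ 6\log\frac43,\\
4(f-\sigma)&=&\log\left(2(1+\sqrt2)^2\right)-3\log\frac{(1+\sqrt2)^2}2
\ =\ 4\log\frac2{1+\sqrt2}.
\end{eqnarray*}
The first line recovers Lieb's constant, and the second finishes the proof of
Theorem~\ref{main}.

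As an illustration of Proposition~\ref{strip}, the first eigenvalues are $s_0=2$,
$s_1=3$ and $s_2=(5+\sqrt{17})/2$. The corresponding values of $e^{-fM}s_M$ are 2,
$1.948\ldots$ and $1.924\ldots$, and the limit is
$e^\sigma=4(1+\sqrt2)/(3\sqrt3)=1.858\ldots$.

Let $P$ be a single cell. Then $\chi_n=3Z((n-1)P)$, which gives (\ref{col}).
For (\ref{mat}), note that along a row of cells the vertical height differences change
sign exactly at the saddles. The matrix therefore determines these differences,
except in a zero row, where both signs are possible. The same holds for columns. So
an alternating matrix with $r$ zero lines arises from exactly $2^r$ height functions.
Deleting a zero line shows that at most $4n\ip{\one}{S_n^{n-1}\one}$ height functions
on $nP$ have one. By Propositions \ref{glue} and \ref{strip} this is an exponentially
small fraction of $Z(nP)=\ip{\one}{S_n^n\one}$. The number of matrices is thus
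asymptotic to $Z(nP)$, and (\ref{mat}) follows.

\section{Remarks}

By Pick's theorem the case $c=1$ can be stated in terms of the graph alone. If $nP$
contains $v$ lattice points, of which $b$ lie on its boundary, then its number of
proper 3-colourings is
$$\left(\frac43\right)^{3v/2}\left(\frac{1+\sqrt2}2\right)^{b/2}e^{O(n^{3/4}\log n)}.$$
By a theorem of Ginepro and Hull~\cite{GH}, the $n$-by-$n$ Miura-ori crease pattern
has $\chi_n/3$ locally flat-foldable mountain--valley assignments, so (\ref{col})
counts these as well.

At the other end of our range, $c^2=2$, we have $|L|=g=|\cot(k/2)|$ and
$\rho\,d\al=dk/2\pi$. There $f$ and $\sigma$ are both equal to $2/\pi$ times
Catalan's constant.

We used $c\ge1$ for the regularity of the weight, and $c\le\sqrt2$ for the inequality
$\vt'\ge0$. It is natural to expect Theorem~\ref{main} to hold for $0<c<2$, and its
true error to be $O(\log n)$. We have proved neither statement.

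\end{document}
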